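\documentclass[twocolumn]{aastex63}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathcal{C}}
\newcommand{\MT}{M_{\rm TOV}}
\newcommand{\Mp}{M_{\rm pk}}

\begin{document}

\title{Exact, scale-independent bounds on the location of the
  sound-speed peak in neutron stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Large samples of equations of state (EOSs) indicate that the maximum of
the sound speed moves from the center of light neutron stars to the outer
layers of heavy ones. We derive this behavior from the
stellar-structure equations and bound it in closed form, with no prior,
parametrization or expansion. For every thermodynamically stable EOS, we
prove that each layer of given pressure moves outward in the normalized
radius $r/R$ along a stable branch. A peak that first appears at the mass
$\Mp$ obeys $(r/R)^{2/3}+(\Mp/M)^{2/3}>1$ in all heavier stars of the
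branch, and this inequality is optimal even among causal EOSs. Using also
the compactnesses of the two stars, we obtain a much stronger lower bound
on the position of every layer, together with an upper bound. The lower
bound is optimal among thermodynamically stable EOSs in an explicit range
of parameters. For $\MT=2.2\,M_\odot$, $\Mp=0.7\,\MT$ and radii of
$12\,{\rm km}$, the peak in the maximum-mass star must lie at
$0.55<r/R<0.83$, whatever the EOS. The same formulae give the minimum
radius and mass of a quark core.
\end{abstract}

\section{Introduction}

Matter in neutron-star cores is too dense for controlled nuclear-theory
calculations and too dilute for perturbative Quantum Chromodynamics
(QCD). Its equation of state (EOS), which relates the pressure $p$ to the
energy density $e$, is therefore usually inferred by generating many
candidates and retaining those compatible with the observations. Such an
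inference depends on how the candidates are generated, and it is useful
to know which of its conclusions would survive any change of prior.

This question is especially relevant for the sound speed,
\begin{equation}
  c_s^2:=\frac{dp}{de}\,,
\end{equation}
which, being a derivative, is only loosely tied to masses and radii. The
existence of heavy pulsars favors values above the conformal one,
$c_s^2=1/3$, and hence a peak at intermediate densities
\citep{Bedaque2015, Tews2018, Annala2020, Altiparmak2022}.
\citet{Ecker2022} asked where in the star this peak is found. They
represented about $10^6$ EOSs in a unit cube with coordinates $r/R$,
$M/\MT$ and $c_s^2$, where $\MT$ is the maximum mass. The maximum of
their median profile leaves the center at $M\approx0.7\,\MT$ and reaches
$r/R\approx0.65$ at $M=\MT$, while the layers farther out stiffen
monotonically with mass.

Several works have since returned to this problem. Expansions of the
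Tolman-Oppenheimer-Volkoff (TOV) equations around the center give
approximate criteria for an off-center peak and estimates of its position
\citep{CaiLiZhang2023, CaiLi2023, Shi2026}. The masses at which a feature
of the EOS is reached, and the region it occupies, have been computed
within parametrized families \citep{Viaux2026, Papathanasiou2026,
Carlomagno2026}, and small cores of a new phase can be treated
perturbatively \citep{Seidov1971, Lindblom1998}. Prior-independent
results are available for global quantities \citep{Hartle1978,
Kurkela2026, Sun2026} and for the metric and pressure inside a single star
\citep{Buchdahl1959, Martin2003, Simmonds2026}. We are not aware, however,
of an exact result stating \textit{whether} the peak has to move outward,
or \textit{how far}.

In this \textit{Letter} we answer both questions by comparing two stars
with the same EOS at equal pressure, where they also have equal sound
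speed. We find two combinations of the corresponding radii that are
monotonic from the center to the surface. They bound the position of every
layer in terms of masses and compactnesses only, in full general
relativity and for arbitrarily large mass differences.

\section{Methods}
\label{sec:methods}

We consider static, spherical, perfect-fluid stars and set $c=G=1$. By an
EOS we mean a nondecreasing, piecewise smooth function $e(p)$, positive
for $p>0$, for which the (logarithmic) enthalpy
\begin{equation}
  h(p):=\int_0^p\frac{dp'}{e(p')+p'}
\end{equation}
is finite. The quantity $\mu:=\exp h$ is the baryon chemical potential in
units of its surface value. A nonzero surface density and finitely many
first-order phase transitions are allowed. We impose neither causality nor
any constraint from nuclear theory or QCD.

Following \citet{Lindblom1992}, we label the layers of a star by $h$. A
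dot denotes the \textit{outward} derivative $-d/dh$. With $m$ the mass
enclosed by the radius $r$, the TOV equations read
\begin{equation}
  \label{eq:tov}
  \dot r=\frac{r}{w}\,,\quad
  \dot m=\frac{4\pi r^3e}{w}\,,\quad
  \dot p=-(e+p)\,,
\end{equation}
where
\begin{gather}
  w:=\frac{m+4\pi r^3p}{r-2m}=\frac{4\pi r^2(\epsilon+p)}{N}\,,
  \label{eq:w}\\
  N:=1-\frac{2m}{r}\,,\qquad \epsilon:=\frac{m}{4\pi r^3}\,.
\end{gather}
A star is a solution with a regular center at $h=h_c$ and with finite
radius $R$ and mass $M$ at $h=0$. We write $x:=r/R$ and $\C:=M/R$, so that
$w=\C/(1-2\C)$ at the surface. We use the standard facts that the solution
is unique, depends continuously on $h_c$, and has $N>0$ \citep[see,
e.g.,][]{Rendall1991}. Density jumps do not alter these facts: $r$, $m$
and $p$ are continuous across a jump, and a core of the denser phase
shrinks to a point as $h_c$ decreases to the transition value.

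Since $3\epsilon$ is the mean density inside $r$, we have
$e\le3\epsilon$. Differentiating $\epsilon$, $N$ and
$rw=(m+4\pi r^3p)/N$ with Eqs.~\eqref{eq:tov} gives
\begin{align}
  \dot\epsilon&=-\frac{3\epsilon-e}{w}\le0\,,
  \label{eq:eps}\\
  (\ln N)^{\displaystyle\cdot}&=2-2\,\frac{e+p}{\epsilon+p}\,,
  \label{eq:N}\\
  [\ln (rw)]^{\displaystyle\cdot}&=-2+\frac{1}{\epsilon+p}
  \left(\frac{e+3p}{w}+e+p\right).
  \label{eq:rw}
\end{align}

We compare two stars with the same EOS, central enthalpies $h_1<h_2$ and
masses $M_1\le M_2$. Unless stated otherwise, local quantities with
indices $1$ and $2$ are evaluated at the same $h$, and therefore at the
same $p$, $e$ and $c_s^2$. We assume that \textit{at least one} of the
following conditions holds.

\textit{(A)} At every fixed radius $m_2(r)\ge m_1(r)$, where $m_i=M_i$
outside the star.

\textit{(B)} All configurations with $h_c<h_2$ have finite radius, and
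none has both the same compactness as star 2 and a larger mass.

Condition (A) expresses radial stability. For a smooth EOS, $\partial
m/\partial h_c$ at fixed $r$ equals $-4\pi r^2(e+p)\xi$, where $\xi$ is
the regular zero-frequency solution of the radial pulsation equation for
the same EOS. By Sturm's theorem, $\xi$ has no node inside a stable star
\citep{Chandrasekhar1964, Bardeen1966}. Hence $\partial m/\partial h_c$,
which is positive near the center, is positive throughout the interior,
while outside it equals $dM/dh_c\ge0$. Accordingly, for any EOS, we call
\textit{stable branch} an interval of $h_c$ on which $m$ is nondecreasing
in $h_c$ at each fixed $r$. Any two of its stars satisfy (A).

Condition (B) requires no stability analysis and can be read off the
mass-radius curve. Provided that the radii are finite, it holds whenever
star 2 is at least as massive as all configurations preceding it, as is
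the case for $M_2=\MT$, or is more compact than all of them. It thus
covers phase transitions and stars on disconnected (``twin'') branches.

\section{Results}
\label{sec:results}

Our starting point is that two such stars are ordered on every layer they
have in common:
\begin{equation}
  \label{eq:order}
  w_2>w_1\,,\quad \epsilon_2\ge\epsilon_1
  \qquad\text{for}\quad 0\le h<h_1\,.
\end{equation}
The proof is given in Appendix~\ref{app:order}. At the surface, the first
inequality reduces to the growth of the compactness with mass conjectured
by \citet{Rezzolla2025}; what matters here is its validity in the
interior. By Eq.~\eqref{eq:tov}, the outward derivative of $\ln(r_2/r_1)$
is $1/w_2-1/w_1<0$. Hence $r_2/r_1>R_2/R_1$, that is,
\begin{equation}
  \label{eq:migration}
  x_2(h)>x_1(h)\qquad\text{for}\quad 0<h\le h_1\,.
\end{equation}
\textit{Along a stable branch, every feature of the sound-speed profile
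moves strictly outward in $r/R$.} Equivalently, the pressure at each fixed
$x<1$ increases along the branch.

This fixes the shape of the surface $c_s^2(x,M/\MT)$ in the unit cube.
Suppose that, in the range probed by the branch, $c_s^2(h)$ increases up
to a peak at $h_{\rm pk}$ and then decreases, and let $\Mp$ be the mass of
the star with $h_c=h_{\rm pk}$. For $M\le\Mp$ the maximum is at the
center. For $M>\Mp$ it keeps the value $c_s^2(h_{\rm pk})$ and moves
outward. At fixed $x$, the sound speed increases with mass until the peak
arrives and decreases afterwards, so that the layers never reached by the
peak stiffen monotonically. These are the trends found by
\citet{Ecker2022} for the median, and they hold for each such EOS
separately. If there are several peaks, Eq.~\eqref{eq:migration} applies
to each of them.

To determine how far a layer moves, we introduce the scale-independent
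parameters
\begin{equation}
  \theta:=\left(\frac{M_1}{M_2}\right)^{2/3},\qquad
  k:=\frac{1-2\C_2}{1-2\C_1}\,.
\end{equation}
At the surface, Eq.~\eqref{eq:order} gives $k<1$ and
$\C_1\le\theta\,\C_2$. In the interior, Eqs.~\eqref{eq:N}, \eqref{eq:rw}
and \eqref{eq:order} show that $N_2/N_1$ and $r_1w_1/(r_2w_2)$ are both
nondecreasing outward. They are therefore bounded by their surface values,
\begin{equation}
  \label{eq:ratios}
  \frac{N_2}{N_1}\le k\,,\qquad
  \frac{r_1w_1}{r_2w_2}\le k\,\frac{M_1}{M_2}\,.
\end{equation}
Together with $\epsilon_2\ge\epsilon_1$, this yields two monotonic
combinations of the radii:
\begin{align}
  \left(r_2^2-kr_1^2\right)^{\displaystyle\cdot}
  &=\frac{1}{2\pi}\left(\frac{N_2}{\epsilon_2+p}
  -\frac{kN_1}{\epsilon_1+p}\right)\le0\,,
  \label{eq:mono1}\\
  \left(\frac{M_2}{r_2}-\frac{kM_1}{r_1}\right)^{\displaystyle\cdot}
  &=\frac{kM_1}{r_1w_1}-\frac{M_2}{r_2w_2}\ge0\,.
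  \label{eq:mono2}
\end{align}
We use the second in the outer part of the stars and the first in the
inner part. The two parts are joined with the help of the radii
\begin{equation}
  \label{eq:b}
  b_2:=2M_2\,\frac{1-k\theta}{1-k}\,,\qquad b_1:=\sqrt{\theta}\,b_2\,,
\end{equation}
which satisfy
\begin{equation}
  \label{eq:bprop}
  \frac{M_1}{b_1}=\theta\frac{M_2}{b_2}\,,\qquad
  1-\frac{2M_2}{b_2}=k\left(1-\frac{2M_1}{b_1}\right).
\end{equation}
Since $(1-k)/2=\C_2-k\,\C_1\ge(1-k\theta)\,\C_2$, we have
$M_2/b_2\ge\C_2$ and $M_1/b_1\ge\theta\,\C_2\ge\C_1$. Thus $b_i\le R_i$.

Equation~\eqref{eq:mono2} gives $M_2/r_2-kM_1/r_1\le(1-k)/2$ on every
common layer and, in particular, $r_2\ge b_2$ where $r_1=b_1$. For
$r_1\le b_1$, Eq.~\eqref{eq:mono1} then gives $r_2^2-kr_1^2\ge
b_2^2-kb_1^2$. We have thus obtained our main result,
\begin{equation}
  \label{eq:lower}
  r_2\ge\Phi(r_1):=
  \begin{cases}
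    \sqrt{(1-k\theta)\,b_2^2+kr_1^2}\,, & r_1\le b_1\,,\\[2mm]
    \dfrac{2M_2}{1-k+2kM_1/r_1}\,, & r_1\ge b_1\,.
  \end{cases}
\end{equation}
It is complemented by an upper bound, which follows from classical
single-star inequalities (Appendix~\ref{app:upper}):
\begin{equation}
  \label{eq:upper}
  r_2\le\Psi(r_1):=\frac{2M_2}{1-kZ^2}\,,
\end{equation}
where $2Z:=3\sqrt{1-2\C_1}-\sqrt{1-2\C_1x_1^2}$.

In words, the sound speed found at $r_1$ in the lighter star is found in
the heavier star between $\Phi(r_1)$ and $\Psi(r_1)$. With $M_2=\MT$, the
profile of the maximum-mass star and the mass-radius curve therefore
bracket the entire surface in the unit cube.

The most interesting layer is the center of star 1. Denoting by
$r_0=x_0R_2$ its position in star 2 and by $m_0$ the mass it encloses, we
find
\begin{equation}
  \label{eq:x0}
  x_0\ge\frac{2\C_2\,(1-k\theta)^{3/2}}{1-k}\,,\qquad
  \frac{m_0}{M_2}\ge(1-k\theta)^{3/2}\,.
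\end{equation}
The first inequality is Eq.~\eqref{eq:lower} at $r_1=0$. The second
follows from the first, because Eq.~\eqref{eq:ratios} gives
$1-2m_0/r_0\le k$. For $M_1=\Mp$, $x_0$ is the position of the sound-speed
peak.

Two simpler bounds follow by eliminating the radii. The inequality of
arithmetic and geometric means, applied to the three terms in
$1-k\theta=(1-\theta)+\tfrac12\theta(1-k)+\tfrac12\theta(1-k)$, turns
Eq.~\eqref{eq:x0} into a bound involving only the two masses,
\begin{equation}
  \label{eq:masses}
  r_0\ge3\sqrt{3}\,M_2\,\theta\sqrt{1-\theta}\,.
\end{equation}
Using instead $1-2\C_2<k<1$ gives $x_0>(1-\theta)^{3/2}$, or
\begin{equation}
  \label{eq:astroid}
  \left(\frac{r_0}{R_2}\right)^{2/3}
  +\left(\frac{M_1}{M_2}\right)^{2/3}>1\,,
\end{equation}
which contains nothing but the coordinates of the unit cube.

In Appendix~\ref{app:optimal} we show that Eqs.~\eqref{eq:lower} and
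\eqref{eq:x0} are optimal for stars on a stable branch whenever
$M_1<M_2$ and
\begin{equation}
  \label{eq:range}
  k\,(9-8\theta)>1\,.
\end{equation}
By this we mean that no continuous function of the same variables can
improve on them anywhere in this range. In the same sense,
Eq.~\eqref{eq:masses} is optimal for $M_1/M_2>(3/4)^{3/2}\simeq0.65$.
Equation~\eqref{eq:astroid} is optimal for all $M_1/M_2<1$, and remains so
if causality, or any other positive upper limit on $c_s^2$, is imposed.

\begin{table}
\centering
\caption{Position $x_0$ and enclosed mass $m_0$ of a peak that first
  appears at the mass $M_1$, in a star with $M_2=2.2\,M_\odot$ and
  $R_2=12\,{\rm km}$. The second column follows from
  Eq.~\eqref{eq:masses}, the others from Eqs.~\eqref{eq:x0} and
  \eqref{eq:upper}. Lower bounds are rounded down and upper bounds up.}
\label{tab:bounds}
\begin{tabular}{ccccc}
\hline\hline
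 & any $R_1$ & \multicolumn{3}{c}{$R_1=12\,{\rm km}$}\\
$M_1/M_2$ & $x_0>$ & $x_0>$ & $x_0<$ & $m_0/M_2>$\\
\hline
0.5 & 0.53 & 0.68 & 0.88 & 0.46\\
0.6 & 0.53 & 0.62 & 0.86 & 0.37\\
0.7 & 0.51 & 0.55 & 0.83 & 0.27\\
0.8 & 0.45 & 0.47 & 0.80 & 0.16\\
0.9 & 0.34 & 0.34 & 0.77 & 0.06\\
\hline
\end{tabular}
\end{table}

Table~\ref{tab:bounds} evaluates these expressions for the reference star
of \citet{Ecker2022}, with $\MT=2.2\,M_\odot$ and $R=12\,{\rm km}$. For
$R_1=12\,{\rm km}$, all rows satisfy Eq.~\eqref{eq:range}. If the peak is
already present at $0.7\,\MT$, then in the maximum-mass star it lies more
than $6.1\,{\rm km}$ from the center, whatever the radii. If it first
appears at that mass and both radii are $12\,{\rm km}$, it is confined to
$0.55<x_0<0.83$. This interval contains the statistical estimate
$x_0\approx0.65$, although the comparison is only indicative, since a
median profile does not belong to a single EOS.

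Three comments help to interpret these results. First, the bounds hold for
each member of an ensemble, and hence for any prior or likelihood placed
on it. Observations and QCD determine whether there is a peak and at which
mass it appears. Its displacement to the outer layers is then enforced by
gravity.

Second, the derivation never uses that the layer is a maximum of $c_s^2$.
It applies equally to the onset of hyperons, of direct Urca cooling or of
deconfinement. For example, if quark matter appears at $1.4\,M_\odot$,
Eq.~\eqref{eq:masses} requires a $2.0\,M_\odot$ star to have a quark core
with a radius of at least $5.5\,{\rm km}$, for any model of the two
phases.

Finally, the EOSs that approach Eq.~\eqref{eq:lower} at finite compactness
are acausal, so imposing causality may raise that bound. We do not claim
that it is optimal outside the range \eqref{eq:range}, nor that the upper
bound \eqref{eq:upper} is optimal.

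\section{Summary and Conclusions}

We have compared pairs of relativistic stars at equal pressure and
obtained an exact description of how the sound-speed profile changes with
mass. For any thermodynamically stable EOS, and for two stars that lie on
a stable branch or satisfy condition (B), we find that:

\textit{(i)} every layer lies at a larger $r/R$ in the heavier star. The
outward motion of the peak, and the stiffening of the layers outside a
single peak, are therefore exact properties of a stable branch.

\textit{(ii)} the position of each layer in the heavier star is confined
by Eqs.~\eqref{eq:lower} and \eqref{eq:upper}, which involve only its
position in the lighter star and the two masses and radii. The lower bound
is optimal in the range \eqref{eq:range}.

\textit{(iii)} a peak appearing at $\Mp$ satisfies
$(r/R)^{2/3}+(\Mp/M)^{2/3}>1$, which is optimal also among causal EOSs.

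\textit{(iv)} any new phase occupies a core whose minimum radius and mass
are given by Eq.~\eqref{eq:x0}.

These results concern the location of the peak. Its existence, its height
$c_s^2\approx1/2$, and the subconformal central value reported by
\citet{Ecker2022} are not established by our argument and remain
statistical statements. Natural next steps are to find the optimal bounds
at finite compactness under a prescribed limit on $c_s^2$, and to extend
the comparison to rotating stars.

\appendix

\section{Ordering of two stars at equal pressure}
\label{app:order}

In this Appendix we prove Eq.~\eqref{eq:order}. The argument is a
Sturm-type comparison in a phase plane; for the use of such variables in
relativistic stellar structure see, e.g., \citet{Heinzle2003}.
Equation~\eqref{eq:w} implies $(1+2w)N=1+8\pi r^2p$, so that
Eq.~\eqref{eq:rw} can be written as
\begin{equation}
  \label{eq:wdot}
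  \dot w=-1-2w+\frac{e+3p+(e+p)w}{\epsilon+p}
  =(1+2w)\left[\frac{4\pi r^2}{1+8\pi r^2p}
  \left(\frac{e+3p}{w}+e+p\right)-1\right].
\end{equation}
At fixed $w$ and $h>0$, the last expression has a positive derivative with
respect to $r$. Let $\chi:=\ln(r_2/r_1)$ and $D:=w_2-w_1$. By the
mean-value theorem,
\begin{equation}
  \dot\chi=-\frac{D}{w_1w_2}\,,\qquad \dot D=\alpha\chi+\beta D\,,
\end{equation}
where $\alpha(h)$ and $\beta(h)$ are bounded on compact subsets of
$[0,h_1)$ and $\alpha>0$ for $h>0$. Multiplying $D$ by a positive
integrating factor gives a function $\tilde D$ whose outward derivative
has the sign of $\chi$. Near the center of star 1, where $r_1$ and $w_1$
vanish, both $\chi$ and $D$ are positive.

Suppose that $D$ has a zero, and let $h_*\ge0$ be the first one met on the
way out. Up to this point $\chi$ decreases strictly. If $\chi(h_*)$ were
nonnegative, $\chi$ would be positive before $h_*$, so that $\tilde D$
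would increase and could not vanish. Hence
\begin{equation}
  \label{eq:firstzero}
  \chi(h_*)<0\,.
\end{equation}
If $h_*>0$, it follows that $D$ is negative beyond $h_*$, up to and
including the first layer on which $\chi$ returns to zero, or up to the
surface if there is no such layer.

Assume first condition (A). On a layer with $\chi=0$ the two stars have
the same $r$ and $p$. Since $w$ increases with $m$ at fixed $r$ and $p$,
$D<0$ would there imply $m_2(r)<m_1(r)$, which (A) excludes. Thus $\chi$
does not return to zero, and at the surface $\chi<0$ and $D\le0$; this is
also true if $h_*=0$. But then $R_2<R_1$ and $\C_2\le\C_1$, so that
$M_2<M_1$, a contradiction. Therefore $D>0$ everywhere.

Assume instead condition (B). We keep star 2 fixed, replace star 1 by the
configuration with central enthalpy $h_c\in(0,h_2)$, and define
\begin{equation}
  d(h_c):=\min_{0\le h\le h_c}\left[w_2(h)-w(h;h_c)\right].
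\end{equation}
The first form of Eq.~\eqref{eq:wdot} and $e\le3\epsilon$ give $\dot
w\le2+w$, and hence $0\le w(h;h_c)\le2[\exp(h_c-h)-1]$. This shows that
$d>0$ for small $h_c$. It also controls $w$ uniformly near the center, so
that $d$ is continuous. If $d(h_1)\le0$, there is thus a configuration
with $d(h_c)=0$, for which $D$ has a zero but is never negative. By the
statement following Eq.~\eqref{eq:firstzero}, this requires $h_*=0$. The
configuration then has the compactness of star 2 and, by
Eq.~\eqref{eq:firstzero}, a larger radius and hence a larger mass. This
contradicts (B), so again $D>0$ everywhere.

It remains to order the mean densities. For $E:=\epsilon_2-\epsilon_1$,
Eq.~\eqref{eq:eps} and $w_2>w_1$ give
\begin{equation}
  \dot E+\frac{3E}{w_2}
  =(3\epsilon_1-e)\left(\frac{1}{w_1}-\frac{1}{w_2}\right)\ge0\,.
\end{equation}
As $h\to h_1$, $3\epsilon_1$ tends to the central density of star 1, while
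all the matter enclosed by this layer in star 2 is at least as dense.
Hence $E\ge0$ in this limit. Since $1/w_2$ is bounded on $[0,h_1]$, an
integrating factor gives $E\ge0$ on all common layers, which completes the
proof.

\section{Upper bound on the position of a layer}
\label{app:upper}

In this Appendix we derive Eq.~\eqref{eq:upper} from two inequalities
valid in any single star. The first is due to \citet{Buchdahl1959}. The
second is the inequality underlying the light-envelope approximation for
the crust \citep[see, e.g.,][]{Zdunik2017}. We include the short proofs
for completeness.

By Eqs.~\eqref{eq:tov}, \eqref{eq:eps} and \eqref{eq:N}, the quantity
$B:=(\epsilon+p)/(\mu\sqrt N)$ obeys $\dot
B/B=\dot\epsilon/(\epsilon+p)\le0$. Both $B$ and $\epsilon$ are therefore
at least as large as at the surface, and
\begin{equation}
  \frac{d\mu^{-1}}{d(x^2)}=\frac{2\pi R^2B}{\sqrt N}
  \ge\frac{\C}{2\sqrt{1-2\C}\,\sqrt{1-2\C x^2}}\,.
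\end{equation}
Integrating from $x$ to the surface, where $\mu=1$, we obtain
\begin{equation}
  \label{eq:buchdahl}
  \frac{1}{\mu}\le
  \frac{3\sqrt{1-2\C}-\sqrt{1-2\C x^2}}{2\sqrt{1-2\C}}\,.
\end{equation}
Next, Eq.~\eqref{eq:rw} shows that $rw/\mu^2$ is nondecreasing outward, so
that $rw\le\mu^2M/(1-2\C)$. Hence $d(M/r)/dh=M/(rw)\ge(1-2\C)/\mu^2$, and
integration from the surface gives
\begin{equation}
  \label{eq:envelope}
  \frac{2M}{r}\ge1-\frac{1-2\C}{\mu^2}\,.
\end{equation}
Equation~\eqref{eq:buchdahl} for star 1 implies $(1-2\C_2)/\mu^2\le kZ^2$.
Here $kZ^2<1$, because $0<Z\le\sqrt{1-2\C_1}$. Inserting this in
Eq.~\eqref{eq:envelope} for star 2 yields Eq.~\eqref{eq:upper}.

\section{Optimality of the lower bounds}
\label{app:optimal}

In this Appendix we construct stable branches that approach the lower
bounds. Let $M_1<M_2$, $R_1$ and $R_2$ be given, subject to
Eq.~\eqref{eq:range} and to the necessary conditions $\C_2<1/2$ and
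$\C_1\le\theta\,\C_2$. By continuity we may take the last inequality to be
strict, so that $b_i<R_i$. We set
\begin{equation}
  e_0:=\frac{3M_i}{4\pi b_i^3}\,,\qquad
  \exp(2h_b):=\frac{1-2\C_i}{1-2M_i/b_i}>1\,,
\end{equation}
which do not depend on $i$ by Eqs.~\eqref{eq:b} and \eqref{eq:bprop}.
Consider
\begin{equation}
  \label{eq:family}
  e_\lambda(h):=e_0\,\Theta(h-h_b)+\lambda\,g(h)\,,
\end{equation}
where $\Theta$ is the step function, $g$ is smooth with $g>0$ and $g'>0$,
and the pressure follows from $dp/dh=e+p$ with $p(0)=0$. For $\lambda>0$
this is an EOS in the sense of Section~\ref{sec:methods}.

At $\lambda=0$, a configuration with $h_c>h_b$ is a uniform Schwarzschild
ball of radius $b$ and mass $M=4\pi e_0b^3/3$, surrounded by a massless
envelope. With $s:=\sqrt{1-2M/b}$,
\begin{equation}
  \label{eq:limit}
  \exp(h_b-h)=\frac32-\frac{\sqrt{1-8\pi e_0r^2/3}}{2s}\quad(r\le b)\,,
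  \qquad
  \exp(h_b-h)=\frac{\sqrt{1-2M/r}}{s}\quad(r\ge b)\,.
\end{equation}
The center is regular if $M/b<4/9$, which for $b=b_2$ is precisely
Eq.~\eqref{eq:range}. For $b_1\le b\le b_2$ we have $db/dh_c>0$ and the
surface $h=0$ lies at a finite radius, equal to $R_i$ when $b=b_i$.
According to Eq.~\eqref{eq:limit}, the two end stars have
$N_2/N_1=s_2^2/s_1^2=k$ on every common layer. This means that
$r_2^2-kr_1^2$ is constant in the balls and that
$1-2M_2/r_2=k(1-2M_1/r_1)$ in the envelopes. Thus $r_2=\Phi(r_1)$ on all
layers at once, and both inequalities \eqref{eq:x0} are equalities.

We now show that the branch is stable for small $\lambda>0$. In each of
the two regions the solution depends smoothly on $(h_c,\lambda)$, also at
$\lambda=0$. The same is true of the boundaries of the regions, where
$dh/dr\ne0$. Let $\delta$ denote $\partial/\partial h_c$ at fixed $r$, and
let $h_c$ range over a compact interval slightly larger than $[h_1,h_2]$.
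At $\lambda=0$, Eq.~\eqref{eq:limit} gives $\delta h>0$ on the closed
ball, while $\delta m=dM/dh_c>0$ in the envelope and outside. The strict
inequalities $\delta h>0$ in the ball, $\delta m>0$ in the envelope and
$dM/dh_c>0$ persist for small $\lambda$ by compactness. In the ball we
then have
\begin{equation}
  \delta m=4\pi\lambda\int_0^r g'(h)\,\delta h\,r'^2\,dr'\ge0\,.
\end{equation}
Hence $m$ is nondecreasing in $h_c$ at every $r$, and the branch is
stable. Letting $\lambda\to0$ proves that Eqs.~\eqref{eq:lower} and
\eqref{eq:x0} are optimal.

The center of star 1 can be made an actual sound-speed peak. Indeed,
$c_s^2=(e+p)/(\lambda g')$ stays bounded in the envelope as $\lambda\to0$,
while in the ball $\lambda c_s^2\to e_0\exp(h-h_b)/g'(h)$ uniformly. For
$g'(h)=[1+(h-h_1)^2]\exp h$, the maximum of $c_s^2$ therefore lies at an
enthalpy tending to $h_1$, which we take as the center of star 1.

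Equation~\eqref{eq:masses} coincides with the first bound in
Eq.~\eqref{eq:x0} when $k=3-2/\theta$. This value is realized by
$\C_1=1/3$ and $\C_2=1/(3\theta)$, for which $b_i=R_i$ and
Eq.~\eqref{eq:range} reduces to $\theta>3/4$. This proves the optimality
of Eq.~\eqref{eq:masses} in the stated range.

Finally, we turn to Eq.~\eqref{eq:astroid}. We regard $e_0$ and $h_b$ as
free parameters and use the EOS $e(h)=e_\lambda(h/\sigma)$ with
$\sigma>0$. In the variables $h=\sigma\hat h$, $p=\sigma\hat p$,
$r=\sigma^{1/2}\hat r$ and $m=\sigma^{3/2}\hat m$, the TOV equations
become
\begin{equation}
  \frac{d\hat h}{d\hat r}
  =-\frac{\hat m+4\pi\sigma\hat r^3\hat p}{\hat r(\hat r-2\sigma\hat m)}\,,
  \qquad \frac{d\hat m}{d\hat r}=4\pi\hat r^2e\,,\qquad
  \frac{d\hat p}{d\hat h}=e+\sigma\hat p\,,
\end{equation}
and are smooth at $\sigma=0$. For $\sigma=\lambda=0$, dropping the hats,
the solutions are Newtonian uniform balls, with $h-h_b=2\pi
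e_0(b^2-r^2)/3$ inside and $h-h_b=M/r-M/b$ outside. They satisfy the same
strict inequalities as above. Choosing $b_1=\sqrt\theta\,b_2$ and
$0<h_b<M_1/b_1$, so that all radii on the branch are finite, we find
\begin{equation}
  \frac{r_0}{R_2}=\sqrt{1-\theta}\left(1-\frac{h_b\,b_2}{M_2}\right).
\end{equation}
This tends to $(1-\theta)^{3/2}$ as $h_b\to M_1/b_1=\theta M_2/b_2$. For
each fixed $h_b$ the branch remains stable at small positive $\lambda$ and
$\sigma$, and $c_s^2=\mathcal{O}(\sigma/\lambda)$ throughout its stars.
Taking $\sigma\ll\lambda\ll1$ shows that Eq.~\eqref{eq:astroid} is optimal
under any positive upper limit on the sound speed.

\begin{thebibliography}{}

\bibitem[Altiparmak et al.(2022)]{Altiparmak2022}
Altiparmak, S., Ecker, C., \& Rezzolla, L. 2022, ApJL, 939, L34

\bibitem[Annala et al.(2020)]{Annala2020}
Annala, E., Gorda, T., Kurkela, A., N\"attil\"a, J., \& Vuorinen, A. 2020,
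Nature Phys., 16, 907

\bibitem[Bardeen et al.(1966)]{Bardeen1966}
Bardeen, J. M., Thorne, K. S., \& Meltzer, D. W. 1966, ApJ, 145, 505

\bibitem[Bedaque \& Steiner(2015)]{Bedaque2015}
Bedaque, P., \& Steiner, A. W. 2015, Phys. Rev. Lett., 114, 031103

\bibitem[Buchdahl(1959)]{Buchdahl1959}
Buchdahl, H. A. 1959, Phys. Rev., 116, 1027

\bibitem[Cai \& Li(2023)]{CaiLi2023}
Cai, B.-J., \& Li, B.-A. 2023, arXiv:2311.13037

\bibitem[Cai et al.(2023)]{CaiLiZhang2023}
Cai, B.-J., Li, B.-A., \& Zhang, Z. 2023, arXiv:2307.15223

\bibitem[Carlomagno et al.(2026)]{Carlomagno2026}
Carlomagno, J. P., Contrera, G. A., Grunfeld, A. G., \& Lugones, G. 2026,
arXiv:2610.17230

\bibitem[Chandrasekhar(1964)]{Chandrasekhar1964}
Chandrasekhar, S. 1964, ApJ, 140, 417

\bibitem[Ecker \& Rezzolla(2022)]{Ecker2022}
Ecker, C., \& Rezzolla, L. 2022, ApJL, 939, L35, arXiv:2207.04417

\bibitem[Hartle(1978)]{Hartle1978}
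Hartle, J. B. 1978, Phys. Rep., 46, 201

\bibitem[Heinzle et al.(2003)]{Heinzle2003}
Heinzle, J. M., R\"ohr, N., \& Uggla, C. 2003, Class. Quantum Grav., 20,
4567

\bibitem[Kurkela \& Malik(2026)]{Kurkela2026}
Kurkela, A., \& Malik, T. 2026, arXiv:2606.25186

\bibitem[Lindblom(1992)]{Lindblom1992}
Lindblom, L. 1992, ApJ, 398, 569

\bibitem[Lindblom(1998)]{Lindblom1998}
Lindblom, L. 1998, Phys. Rev. D, 58, 024008

\bibitem[Martin \& Visser(2003)]{Martin2003}
Martin, D., \& Visser, M. 2003, arXiv:gr-qc/0306038

\bibitem[Papathanasiou(2026)]{Papathanasiou2026}
Papathanasiou, I. 2026, arXiv:2608.23033

\bibitem[Rendall \& Schmidt(1991)]{Rendall1991}
Rendall, A. D., \& Schmidt, B. G. 1991, Class. Quantum Grav., 8, 985

\bibitem[Rezzolla \& Ecker(2025)]{Rezzolla2025}
Rezzolla, L., \& Ecker, C. 2025, arXiv:2510.12870

\bibitem[Seidov(1971)]{Seidov1971}
Seidov, Z. F. 1971, Soviet Astron., 15, 347

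\bibitem[Shi et al.(2026)]{Shi2026}
Shi, J.-H., Cai, B.-J., \& Ma, Y.-G. 2026, arXiv:2610.21806

\bibitem[Simmonds \& Visser(2026)]{Simmonds2026}
Simmonds, C., \& Visser, M. 2026, arXiv:2608.11619

\bibitem[Sun \& Lattimer(2026)]{Sun2026}
Sun, B., \& Lattimer, J. M. 2026, arXiv:2612.43228

\bibitem[Tews et al.(2018)]{Tews2018}
Tews, I., Carlson, J., Gandolfi, S., \& Reddy, S. 2018, ApJ, 860, 149

\bibitem[Viaux \& Mendizabal(2026)]{Viaux2026}
Viaux, N., \& Mendizabal, S. 2026, arXiv:2604.07542

\bibitem[Zdunik et al.(2017)]{Zdunik2017}
Zdunik, J. L., Fortin, M., \& Haensel, P. 2017, A\&A, 599, A119

\end{thebibliography}

\end{document}
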